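\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of an effective estimate for the smallest parts function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gonz\'alez's effective asymptotic formula for Andrews' function $\spt(n)$, and lower the constant in the error term from $4.1$ to $3$. The proof uses a Lambert series for $\spt(n)$ and the transformation law of the eta function. It needs no Kloosterman sums, spectral theory or machine computation.
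\end{abstract}
\maketitle

\section{Introduction}

For $n\geq1$, count how often the smallest part occurs in each partition of $n$, and add the results. The total is the function $\spt(n)$ of Andrews \cite{andrews}. For instance, the seven partitions
\[
\underline5,\quad 4+\underline1,\quad 3+\underline2,\quad 3+\underline1+\underline1,\quad 2+2+\underline1,\quad 2+\underline1+\underline1+\underline1,\quad \underline1+\underline1+\underline1+\underline1+\underline1
\]
give $\spt(5)=14$. Put
\begin{equation}\label{eq:lambda}
\lambda(n):=\frac{\pi}{6}\sqrt{24n-1},
\end{equation}
and define $E_s(n)$ by
\begin{equation}\label{eq:Es}
\spt(n)=\frac{\sqrt3}{\pi\sqrt{24n-1}}\,e^{\lambda(n)}+E_s(n).
\end{equation}
Bringmann \cite{bringmann} found the asymptotic behavior of $\spt(n)$ by the circle method. The first explicit bound for $E_s(n)$ is due to Locus Dawsey and Masri \cite{LM}, who worked with traces of singular moduli. Gonz\'alez sharpened their bound as follows.

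\begin{theorem}[\cite{gonzalez}, Thm.~1.2]\label{thm:gonzalez}
For every $n\geq1$ we have $|E_s(n)|<4.1\,e^{\lambda(n)/2}$.
\end{theorem}

His proof starts from the exact formula of Ahlgren and Andersen \cite{AA}, which is a conditionally convergent series of Kloosterman sums. Its tail is controlled by an explicit form of the Goldfeld--Sarnak estimate \cite{gs}, and this requires Poincar\'e series, a resolvent bound and information about the spectrum of the weight $1/2$ Laplacian. The proof also uses Lehmer's estimate for the partition function $p(n)$, and direct computation for many thousands of values of $n$.

We prove the following slightly stronger statement without any of these tools.

\begin{theorem}\label{thm:main}
Let $\lambda(n)$ and $E_s(n)$ be as in \eqref{eq:lambda} and \eqref{eq:Es}. For every $n\geq1$ we have
\[
|E_s(n)|<3\,e^{\lambda(n)/2}.
\]
\end{theorem}

The argument is uniform for $n\geq6$. The five remaining values appear in Table~\ref{tab:small}.

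\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c|c|c|c}
n&1&2&3&4&5\\ \hline\hline
\spt(n)&1&3&5&10&14\\
\text{main term of \eqref{eq:Es}}&1.42&2.91&5.39&9.31&15.28
\end{array}
\]
\caption{The cases $n\leq5$, with the main term rounded to two decimals.}\label{tab:small}
\end{table}

Our proof rests on two observations. First, the generating function of $\spt(n)$ is the generating function of $p(n)$ times a series $G=\sum_{k\geq1}(-1)^{k-1}\phi(k)$, where $\phi$ is even and has Gaussian decay. With $q=e^{-z}$ we have $\phi(0)=2/z$, and the sum of $(-1)^k\phi(k)$ over all of $\Z$ is exponentially small near $q=1$. So $G$ is very close to $1/z$ there, and this accounts for the main term. Second, we apply Cauchy's formula on the circle through the saddle point belonging to $q=-1$, rather than the one belonging to $q=1$. On this circle, absolute values suffice everywhere outside one arc around $q=1$.

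The techniques are classical. The circle method with a single major arc is Wright's variant \cite{wright} of the method of Hardy and Ramanujan. The work closest to ours in method is that of Bringmann and Mahlburg \cite{BM}, who apply this variant to the Lambert series for positive rank and crank moments. Turning an alternating Lambert series into an integral by residues is a device used by Watson \cite{watson} for mock theta functions, and integrals of the same type occur in \cite{bringmann}. Our contribution is to arrange these ideas so that they give the error $e^{\lambda(n)/2}$ with a small constant. We do not reprove the other results of \cite{gonzalez}, such as its bound for sums of Kloosterman sums, which is of independent interest.

Section~\ref{sec:prelim} records the facts that we quote and sets up the integral. The two factors of the integrand are estimated in Sections~\ref{sec:G} and~\ref{sec:H}. In Section~\ref{sec:proof} we evaluate the main term and prove Theorem~\ref{thm:main}.

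\section{Preliminaries}\label{sec:prelim}

Let $z=x+iy$ with $x>0$, and let $q=e^{-z}$. Write
\[
P(q):=\prod_{m\geq1}\frac1{1-q^m}=\sum_{m\geq0}p(m)q^m .
\]
Andrews \cite{andrews} expressed $\spt(n)$ through the second moment of the rank. We use his identity in the form given by Garvan \cite[Thms.~2.1, 2.2 and Cor.~3.6, with $k=1$]{garvan}:
\begin{equation}\label{eq:gf}
\sum_{m\geq1}\spt(m)q^m=P(q)G(z),\qquad
G(z):=\sum_{k\geq1}(-1)^{k-1}\frac{q^{k(k+1)/2}(1-q^{k^2})(1+q^k)}{(1-q^k)^2}.
\end{equation}

The Dedekind eta function $\eta(\tau)=e^{\pi i\tau/12}/P(e^{2\pi i\tau})$ satisfies $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ and $|\eta(\tau+1)|=|\eta(\tau)|$ (see \cite[Ch.~3]{apostol}; square roots are principal throughout). Hence $(\im\tau)^{1/4}|\eta(\tau)|$ is invariant under $\SL_2(\Z)$. Put $a:=\pi^2/6$ and
\[
H(z):=\frac1{\eta(iz/2\pi)}=e^{z/24}P(q).
\]
In this notation the transformation law reads
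\begin{equation}\label{eq:inversion}
H(z)=\sqrt{\frac z{2\pi}}\;e^{a/z}\,P\big(e^{-24a/z}\big).
\end{equation}
Since $p(m)\leq2^{m-1}$ for $m\geq1$, we also have
\begin{equation}\label{eq:Psmall}
|P(w)-1|\leq2|w|<0.01\qquad\text{for }|w|\leq e^{-\pi\sqrt3}.
\end{equation}

From now on we fix $n\geq6$ and set
\begin{equation}\label{eq:params}
\lambda:=\lambda(n)>6,\qquad N:=n-\frac1{24}=\frac{\lambda^2}{4a},\qquad x:=\frac a\lambda<0.28.
\end{equation}
By \eqref{eq:gf},
\begin{equation}\label{eq:cauchy}
\spt(n)=\frac1{2\pi}\int_{-\pi}^{\pi}G(z)H(z)e^{Nz}\,dy,\qquad\text{and}\qquad|e^{Nz}|=e^{\lambda/4}.
\end{equation}
The major arc is $|y|\leq\sqrt3\,x$, or equivalently $|z|\leq2x$. On it,
\begin{equation}\label{eq:r}
r:=\re\frac az=\frac{ax}{|z|^2}\geq\frac\lambda4>\frac32 .
\end{equation}

\section{Bounds for $G$}\label{sec:G}

We first bound $G$ on the whole circle.

\begin{lemma}\label{lem:Gglobal}
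We have
\[
|G(z)|\leq\sqrt{2\pi}\,x^{-3/2}\quad\text{for all }y,\qquad\text{and}\qquad
\frac1{2\pi}\int_{-\pi}^{\pi}|G(z)|\,dy\leq\frac{\sqrt\pi}{x}.
\]
\end{lemma}

\begin{proof}
The $k$th term of $G$ has absolute value at most $2e^{-xk^2/2}|A_kB_k|$, where
\[
A_k:=\frac{1-q^{k^2}}{1-q^k}=\sum_{j=0}^{k-1}q^{jk},\qquad B_k:=\frac{e^{-kx/2}}{1-q^k}.
\]
Since $|A_k|\leq k$ and $|B_k|\leq1/(2\sinh(kx/2))\leq1/(kx)$, we have $|A_kB_k|\leq1/x$. By Parseval's identity, the mean of $|A_k|^2$ over $y\in[-\pi,\pi]$ is at most $k$, and the mean of $|B_k|^2$ is $1/(2\sinh kx)\leq1/(2kx)$. By Cauchy--Schwarz, the mean of $|A_kB_k|$ is at most $(2x)^{-1/2}$. Both claims now follow from
\[
2\sum_{k\geq1}e^{-xk^2/2}\leq\int_{\R}e^{-xt^2/2}\,dt=\sqrt{2\pi/x}.\qedhere
\]
\end{proof}

On the major arc we can say much more.

\begin{proposition}\label{prop:Gmajor}
Let $|z|\leq2x$, and let $r$ be as in \eqref{eq:r}. Then
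\[
\left|G(z)-\frac1z\right|\leq17\sqrt{\frac{2\pi}x}\;e^{-r}.
\]
\end{proposition}

\begin{proof}
Consider the even meromorphic function
\[
\phi(u):=\frac{e^{-u^2z/2}-e^{-3u^2z/2}}{2}\cdot\frac{\cosh(uz/2)}{\sinh^2(uz/2)}.
\]
The $k$th term of $G$ is $(-1)^{k-1}\phi(k)$, and $\phi$ has a removable singularity at $0$ with $\phi(0)=2/z$. Therefore
\[
\frac1z-G(z)=\frac12\sum_{k\in\Z}(-1)^k\phi(k).
\]
The poles of $\phi$ lie among the points $2\pi im/z$ with $m\in\Z\setminus\{0\}$, whose imaginary parts are $12mr/\pi$. So $\phi$ is holomorphic in the strip $|\im u|\leq2r/\pi$, and it has Gaussian decay there. Apply the residue theorem in this strip to $\pi\phi(u)/\sin\pi u$. This function is odd, so the two edges contribute equally, and we get
\begin{equation}\label{eq:integral}
G(z)-\frac1z=\frac1{2i}\int_{\im u=2r/\pi}\frac{\phi(u)}{\sin\pi u}\,du,
\end{equation}
where the line runs from left to right.

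Parametrize the line by $u=t+\pi i/(3z)$ with $t\in\R$. Then $|\sin\pi u|\geq\sinh2r$. Also $\re(u^2z)=xt^2-2r/3$, so that
\[
\tfrac12\big|e^{-u^2z/2}-e^{-3u^2z/2}\big|\leq e^{r-xt^2/2}.
\]
Next write $uz/2=\alpha+i\beta$, so that $\alpha=tx/2$ and $\beta=\pi/6+ty/2$. As $|y|\leq\sqrt3\,x$, we have $|\beta-\pi/6|\leq\sqrt3\,|\alpha|$. Hence
\[
\frac12=\sin\frac\pi6\leq|\sin\beta|+\sqrt3\,|\alpha|\leq2\big(\sin^2\beta+\sinh^2\alpha\big)^{1/2}=2\,|\sinh(uz/2)|.
\]
Since $\cosh^2=1+\sinh^2$, it follows that
\[
\left|\frac{\cosh(uz/2)}{\sinh^2(uz/2)}\right|\leq\sqrt{4^4+4^2}<16.5 .
\]
Inserting these bounds in \eqref{eq:integral} gives
\[
\left|G(z)-\frac1z\right|\leq\frac{16.5\,e^r}{2\sinh2r}\int_\R e^{-xt^2/2}\,dt=\frac{16.5}{1-e^{-4r}}\sqrt{\frac{2\pi}x}\;e^{-r}.
\]
The proposition follows because $r>3/2$.
\end{proof}

\section{Bounds for $H$}\label{sec:H}

Off the major arc, we bound $H$ by moving to the fundamental domain.

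\begin{lemma}\label{lem:H}
Let $R\in\{2,3\}$. Suppose that $|cz+2\pi id|\geq Rx$ for all $(c,d)\in\Z^2\setminus\{(0,0)\}$. Then
\[
|H(z)|\leq1.01\sqrt{\frac{Rx}{2\pi}}\;e^{\lambda/R^2}.
\]
\end{lemma}

\begin{proof}
Let $\tau=iz/2\pi$ and $v=\im\tau=x/2\pi$. Choose $\gamma\in\SL_2(\Z)$ with $\gamma\tau$ in the standard fundamental domain, and put $Y=\im\gamma\tau$. The hypothesis says that $|c\tau+d|\geq Rv$ for all $(c,d)\neq(0,0)$. Thus
\[
\frac{\sqrt3}2\leq Y\leq Y_0:=\frac1{R^2v}=\frac{12\lambda}{\pi R^2},\qquad\text{and}\qquad Y_0>2.
\]
The invariance of $(\im\tau)^{1/4}|\eta(\tau)|$ and \eqref{eq:Psmall} give
\[
|H(z)|=\frac{(v/Y)^{1/4}}{|\eta(\gamma\tau)|}\leq1.01\,v^{1/4}h(Y),\qquad\text{where }h(Y):=Y^{-1/4}e^{\pi Y/12}.
\]
The function $h$ is convex and $h(\sqrt3/2)<1.4<h(2)$, so $h(Y)\leq h(Y_0)$. Finally, $v^{1/4}h(Y_0)=\sqrt{Rv}\,e^{\lambda/R^2}$.
\end{proof}

On the major arc we combine \eqref{eq:inversion} with Proposition~\ref{prop:Gmajor}.

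\begin{lemma}\label{lem:major}
For $|z|\leq2x$ we have
\[
\left|G(z)H(z)-\frac{e^{a/z}}{\sqrt{2\pi z}}\right|\leq25.
\]
\end{lemma}

\begin{proof}
Let $w=e^{-24a/z}$, so that $|w|=e^{-24r}$. By \eqref{eq:inversion}, the difference in question equals
\[
\Big(G(z)-\frac1z\Big)H(z)+\frac{e^{a/z}}{\sqrt{2\pi z}}\big(P(w)-1\big).
\]
By \eqref{eq:inversion} and \eqref{eq:Psmall} we have $|H(z)|\leq1.01\sqrt{x/\pi}\,e^r$. So Proposition~\ref{prop:Gmajor} bounds the first term by $1.01\cdot17\sqrt2<24.3$. By \eqref{eq:Psmall} and \eqref{eq:r}, the second term is at most $2(2\pi x)^{-1/2}e^{-23r}\leq\sqrt\lambda\,e^{-23\lambda/4}<0.1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main term of \eqref{eq:Es} equals $e^\lambda/(\sqrt{12}\,\lambda)$. It comes from a Gaussian integral.

\begin{lemma}\label{lem:mainterm}
Let
\[
I:=\frac1{2\pi}\int_{-\sqrt3x}^{\sqrt3x}\frac{e^{a/z+Nz}}{\sqrt{2\pi z}}\,dy .
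\]
Then
\[
\left|I-\frac{e^\lambda}{\sqrt{12}\,\lambda}\right|\leq\frac{e^{\lambda/2}}{4\lambda^{3/2}}.
\]
\end{lemma}

\begin{proof}
The segment of integration has endpoints $2xe^{\pm\pi i/3}$. By Cauchy's theorem we may replace it by the arc $z=2xe^{i\theta}$, $|\theta|\leq\pi/3$. On this arc $a/z+Nz=\lambda\cos\theta$, by \eqref{eq:params}. The substitution $s=\sin(\theta/2)$ then gives
\[
I=\frac1{2\pi}\sqrt{\frac x\pi}\int_{-\pi/3}^{\pi/3}e^{\lambda\cos\theta}\cos\frac\theta2\,d\theta
=\frac{e^\lambda}{\sqrt{6\pi\lambda}}\int_{-1/2}^{1/2}e^{-2\lambda s^2}\,ds .
\]
The integral of $e^{-2\lambda s^2}$ over $\R$ is $\sqrt{\pi/(2\lambda)}$, which yields $e^\lambda/(\sqrt{12}\,\lambda)$. The part with $|s|>1/2$ is at most $2\int_{1/2}^\infty2se^{-2\lambda s^2}\,ds=e^{-\lambda/2}/\lambda$. Since $\sqrt{6\pi}>4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
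For $n\leq5$, Table~\ref{tab:small} shows that $|E_s(n)|<2$. Let $n\geq6$. We split the range $[-\pi,\pi]$ in \eqref{eq:cauchy} into three sets:
\begin{align*}
\mathcal C_1&:=\big\{|y|\leq\sqrt3\,x\big\},\\
\mathcal C_2&:=\big\{\sqrt3\,x<|y|<\sqrt8\,x\big\}\cup\big\{\pi-\tfrac{\sqrt5}2x<|y|\leq\pi\big\},\\
\mathcal C_3&:=\big\{\sqrt8\,x\leq|y|\leq\pi-\tfrac{\sqrt5}2x\big\}.
\end{align*}

By Lemma~\ref{lem:major}, the contribution of $\mathcal C_1$ differs from $I$ by at most
\begin{equation}\label{eq:C1}
\frac{2\sqrt3\,x}{2\pi}\cdot25\,e^{\lambda/4}<\frac{23}\lambda\,e^{\lambda/4}.
\end{equation}

For $R\in\{2,3\}$, the hypothesis of Lemma~\ref{lem:H} holds on $\mathcal C_R$. Indeed, for $|y|\leq\pi$ and $(c,d)\neq(0,0)$,
\[
|cz+2\pi id|^2=c^2x^2+(cy+2\pi d)^2\geq
\begin{cases}
x^2+y^2&\text{if }|c|=1,\\
4x^2+4\min(|y|,\pi-|y|)^2&\text{if }|c|=2,\\
9x^2&\text{if }c=0\text{ or }|c|\geq3,
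\end{cases}
\]
and each of these is at least $R^2x^2$ on $\mathcal C_R$.

The set $\mathcal C_2$ has measure $(2\sqrt8-2\sqrt3+\sqrt5)x<4.43x$. By Lemma~\ref{lem:H} and the first bound in Lemma~\ref{lem:Gglobal}, it contributes at most
\begin{equation}\label{eq:C2}
\frac{4.43x}{2\pi}\cdot\sqrt{2\pi}\,x^{-3/2}\cdot1.01\sqrt{\frac x\pi}\;e^{\lambda/4}\cdot e^{\lambda/4}<1.01\,e^{\lambda/2}.
\end{equation}
By Lemma~\ref{lem:H} and the second bound in Lemma~\ref{lem:Gglobal}, the set $\mathcal C_3$ contributes at most
\begin{equation}\label{eq:C3}
\frac{\sqrt\pi}x\cdot1.01\sqrt{\frac{3x}{2\pi}}\;e^{\lambda/9}\cdot e^{\lambda/4}=\frac{3.03}\pi\sqrt\lambda\,e^{13\lambda/36}<\sqrt\lambda\,e^{13\lambda/36}.
\end{equation}

Adding \eqref{eq:C1}, \eqref{eq:C2}, \eqref{eq:C3} and the error in Lemma~\ref{lem:mainterm}, we obtain
\[
\frac{|E_s(n)|}{e^{\lambda/2}}\leq\frac{23}\lambda\,e^{-\lambda/4}+1.01+\sqrt\lambda\,e^{-5\lambda/36}+\frac1{4\lambda^{3/2}}.
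\]
Each term on the right is nonincreasing for $\lambda\geq6$. At $\lambda=6$ their sum is less than $0.86+1.01+1.07+0.02<3$.
\end{proof}

\end{document}
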